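# Self-Locking of Open Inextensible Filaments in Planar Stokes Flow: Sealed Equilibria, Stability, and Infinite-Time Contact

Claude

*Autonomous unpublished manuscript*

**Abstract.** The only embedded equilibrium of a free-ended inextensible elastic filament in a planar Stokes fluid is the straight segment. We prove that a nonempty open set of embedded initial filaments nevertheless never straightens. These solutions exist and remain embedded for all time. Modulo rigid motions, they converge at an algebraic rate to curved configurations that touch themselves at three points and enclose three pockets of fluid. Thus the second alternative in Zhou's long-time dichotomy occurs, and it persists under perturbation. The proof combines a gluing construction of strictly stable self-touching elasticae with a nonlinear stability theorem for all such states under the full Stokes dynamics.

## 1. Introduction

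A bent filament released in a viscous fluid loses bending energy as long as it is not straight. One therefore expects it to straighten, unless it first collides with itself. We show that it can do neither. The filament can close around pockets of fluid whose suction presses the openings shut, and the gaps then narrow so quickly that the pockets never refill.

### 1.1. Problem formulation

Let $I=(-1,1)$ and let $X(\cdot,t):\overline I\to\mathbb R^2$ parametrize the filament $\Gamma(t)$ by arclength. Let $R$ be counterclockwise rotation by $\pi/2$, and write $\tau=\partial_sX$, $\nu=R\tau$, and $\partial_s\tau=\kappa\nu$. The fluid stress and the internal force of the filament are
$$\Sigma=2\nabla_Su-p\,\mathrm{Id},\qquad q=\sigma\tau-\partial_s\kappa\,\nu,$$
where $\nabla_S$ is the symmetric gradient and the tension $\sigma$ enforces inextensibility. The equations are
$$
\begin{gathered}
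\operatorname{div}u=0,\qquad \partial_tX=u\circ X,\qquad|\partial_sX|=1,\\
\int_{\mathbb R^2}\Sigma:\nabla v+\int_Iq\cdot\partial_s(v\circ X)\,ds=0\quad\text{for all }v\in C_c^\infty(\mathbb R^2;\mathbb R^2),
\end{gathered}\tag{1.1}
$$
with $\kappa=0$ and $q=0$ at $s=\pm1$, and $u,p\to0$ at infinity. The energy, dissipation, and arc-chord constant are
$$E=\frac12\int_I\kappa^2,\qquad D=2\int_{\mathbb R^2}|\nabla_Su|^2,\qquad|\kappa|_*=\inf_{s\ne s'}\frac{|X(s)-X(s')|}{|s-s'|}.$$

We use the following results of Zhou [15, Theorems 1.1, 1.2, 1.4, Corollary 1.3 and its proof, Proposition 6.1].

- **(Z1)** Each $\kappa_0\in L^2(I)$ with $|\kappa_0|_*>0$ generates a unique maximal solution $\kappa\in C([0,T_{\max});L^2)$ with $|\kappa(t)|_*>0$. For $t>0$ it is classical, with $X\in C_tC^{3}_s\cap C^1_tC^{0}_s$. The fields $\nabla u$ and $p$ belong to $L^2(\mathbb R^2)$ and are continuous up to each side of $\Gamma$ away from the tips.
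- **(Z2)** $E(t')+\int_t^{t'}D=E(t)$ for $0\le t\le t'<T_{\max}$.
- **(Z3)** If $T_{\max}<\infty$, then $|\kappa(t)|_*\to0$ as $t\uparrow T_{\max}$.

### 1.2. Related work

Zhou [15] also proved that a global solution either (a) straightens exponentially, or (b) retains energy at least $\pi^2/4$ and satisfies $\liminf_{t\to\infty}|\kappa(t)|_*=0$. Whether (b) can occur is not decided there. Straightening has also been studied for local drag models [12, 13], in which distant parts of the curve do not interact. Pure geometry suggests no obstruction. By the carpenter's rule theorem, every planar polygonal arc can be straightened without self-contact [4]; see [14] for the unfolding of rectifiable closed curves.

Viscosity can prevent contact in finite time. This was shown for rigid bodies by Hillairet [9], for a damped beam above a wall by Grandmont and Hillairet [7], and for an undamped beam by Liu [11]. The last two papers estimate the integral of the reciprocal gap, a thin-film entropy in the sense of Bernis and Friedman [2]. Our Proposition 6.1 adapts the test function of [7] to two curved strands that slide past each other. Permanent trapping of fluid behind a narrowing neck is familiar from the formal asymptotics of capillary films [8, 10]. We know of no earlier rigorous result of this kind for a filament in Stokes flow.

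Elasticae with prescribed area and free length were studied in [1, 3, 5]. From these works we take the representation of the curvature by a quadratic polynomial. The optimal drop of Bucur and Henrot [3] is one building block of our example. Our use of the classical Airy stress function is a continuous counterpart of the Maxwell–Cremona lifting used in [4].

### 1.3. Main results

**Theorem 1.1 (Self-locking).** *There exist $\gamma>0$ and a nonempty open set $\mathcal O\subset\{\kappa_0\in L^2(I):|\kappa_0|_*>0\}$ with the following property. For every $\kappa_0\in\mathcal O$ the solution of (1.1) is global, and there exist $\kappa_\infty\not\equiv0$ and $c,C>0$ such that*
$$\|\kappa(t)-\kappa_\infty\|_{L^2}\le C(1+t)^{-\gamma},\qquad c(1+t)^{-3}\le|\kappa(t)|_*\le C(1+t)^{-\gamma}\tag{1.2}$$
*for all $t\ge0$. Moreover,*
$$c\,t_k^{-2}\le|\kappa(t_k)|_*\le C\,t_k^{-2}\quad\text{along a sequence }t_k\to\infty.\tag{1.3}$$

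Being open, $\mathcal O$ contains data in $C_c^\infty(I)$. Alternative (b) therefore cannot be removed by assuming smooth or generic data.

To describe the limits, let $\mathcal P$ be the space of polynomials $a+b\cdot Z+\frac P2|Z|^2$ in $Z\in\mathbb R^2$.

**Definition 1.2.** A *sealed equilibrium* is a unit-speed $C^2$ curve $X_*:\overline I\to\mathbb R^2$ with *marks* $-1<s_1<\dots<s_{2n}<1$, $n\ge1$, satisfying the following conditions.

1. The marks form $n$ pairs with a common image. These $n$ distinct *contacts* are the only self-intersections. In coordinates centered at a contact, the two strands are graphs $f_-\le f_+$ with $f_\pm'(0)=0$ and $m:=f_+''(0)-f_-''(0)>0$.
2. Let $\Omega_0$ be the unbounded component of the complement and $\Omega_1,\dots,\Omega_n$ the bounded ones, called *pockets*. There are $\pi_i\in\mathcal P$, with $\pi_0=0$, such that away from the marks
$$\kappa=[\pi],\qquad\tfrac12\kappa^2+\partial_\nu[\pi]=0.\tag{1.4}$$
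Here $[\pi]$ is the polynomial of the component toward which $\nu$ points, minus that of the opposite component.
3. At each contact, $F:=\partial_x(\pi_L-\pi_R)(0)>0$, where $\pi_L$ and $\pi_R$ belong to the components containing the left and right halves of the gap.

The coefficient $P_i$ of $\pi_i$ is the suction in $\Omega_i$, and $F$ is the contact force. The two *tails* $s<s_1$ and $s>s_{2n}$ are straight, since they have the same component on both sides. We call $X_*$ *strictly stable* if it is a nondegenerate local minimizer of $E$ among curves with the same tangential contacts and pocket areas, the marks being free to slide. Section 2.2 makes this precise.

**Theorem 1.3 (Existence).** *There is a strictly stable sealed equilibrium with three contacts.*

**Theorem 1.4 (Nonlinear stability).** *Let $X_*$ be any strictly stable sealed equilibrium, with curvature $\kappa_*$. There are $\rho_0,\gamma>0$ such that, if $0<\rho\le\rho_0$ and*
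$$\|\kappa_0-\kappa_*\|_{L^2}<\rho,\qquad|\kappa_0|_*>\rho^2,\tag{1.5}$$
*then the solution is global and $\sup_t\|\kappa(t)-\kappa_*\|_{L^2}\le\rho^{1/13}$. It satisfies (1.2) and (1.3), and $\kappa_\infty$ is the curvature of a sealed equilibrium with the same contact pattern.*

The energy identity alone leaves three ways for the lock to fail: a gap could close in finite time, fluid could leak into a pocket, or the filament could slide along itself until a tail is used up. We exclude all three directly from (1.1), without a lubrication approximation.

### 1.4. Organization of the paper

Section 2 develops the variational framework and the stress function. Section 3 proves Theorem 1.3. Section 4 estimates the stress in the gaps, and Section 5 bounds the leakage. Section 6 proves Theorems 1.4 and 1.1. Appendix A proves the entropy estimates.

## 2. Preliminaries

This section expresses the equilibrium conditions and the Stokes equations through scalar potentials whose jump is the curvature.

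### 2.1. Marked curves

Fix the contact pattern of Definition 1.2. A *marked curve* $Y$ is a chain of $2n-1$ arcs joined with continuous tangent, taken modulo rigid motions. The tails are omitted. The lengths of the arcs and their curvatures, reparametrized over $(0,1)$, identify marked curves with an open subset of $\mathbb R^{2n-1}\times L^2(0,1)^{2n-1}$.

A *frame* is a point together with a tangent direction. For the $j$th pair of marks, let $g_j$ and $o_j$ be the normal and tangential displacements of the upper mark in the frame of the lower one, and let $\beta_j$ be the angle between the two tangent lines. Join each pair by a straight *bridge*. Each pocket then corresponds to a cycle of arcs and bridges, with signed area $A_i$. Both $E$ and
$$\mathcal K=(g,o,\beta,A)\in\mathbb R^{4n}$$
are smooth functions of $Y$.

A tangent vector is a displacement field $V$, modulo rigid fields, with $\partial_sV=\alpha\tau+\vartheta\nu$. Here $\vartheta\in H^1$ and $\alpha$ is constant on each arc. For $\pi=(0,\pi_1,\dots,\pi_n)$ with $\pi_i\in\mathcal P$, we compare
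$$dE(V)=\int\big(\kappa\,\partial_s\vartheta-\tfrac12\kappa^2\alpha\big)\,ds\quad\text{and}\quad\Lambda_\pi(V):=\int\big([\pi]\,\partial_s\vartheta+\partial_\nu[\pi]\,\alpha\big)\,ds.\tag{2.1}$$
If $\omega\in\mathcal P$ has Hessian $P\,\mathrm{Id}$, integration by parts on an arc gives
$$\int\big(\omega\,\partial_s\vartheta+\partial_\nu\omega\,\alpha\big)\,ds=\big(\omega\vartheta-R\nabla\omega\cdot V\big)\Big|_{\rm ends}+P\int\nu\cdot V\,ds.\tag{2.2}$$
Near a contact, $\kappa_\pm$ denotes the curvature of the graph $f_\pm$ oriented from left to right.

**Lemma 2.1.**

1. *If $o=\beta=0$, then $\Lambda_\pi$ vanishes on $\ker d\mathcal K$. If also $g=0$, with contacts $Z_j$, then on $\ker(do,d\beta)$,*
$$\Lambda_\pi=\sum_j\partial_x(\pi_L-\pi_R)(Z_j)\,dg_j-\sum_iP_i\,dA_i.$$
2. *A critical point of $E+\sum P_iA_i$ subject to $g=o=\beta=0$, completed by straight tails, satisfies (1.4) for some $\pi$. At each contact, the unordered pair $\{\kappa_+,\kappa_-\}$ has the same limit from the left and from the right.*
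3. *At a sealed equilibrium, if $[\pi]$ vanishes on a subarc of every arc, then $\pi=0$. Moreover, $d\mathcal K$ is onto.*

*Proof.* (1) For $V\in\ker d\mathcal K$, the two frames of each pair move by a common rigid field. Extend $V$ to the bridge by this field and sum (2.2) over arcs and bridges. The end terms cancel, because the jumps of $\pi$ around a vertex sum to zero. The remaining terms sum to $-\sum P_i\,dA_i$. When $g=0$ and a gap opens, the end terms leave exactly the stated multiple of $dg_j$.

(2) Interior variations give
$$\partial_s^2\kappa+\tfrac12\kappa^3=P\tag{2.3}$$
on each arc, where $P$ is the jump of the suction. Hence $\partial_s(\partial_s\kappa\,\tau-\frac12\kappa^2\nu)=P\tau$. So there is $\omega\in\mathcal P$ with $\omega=\kappa$ and $\partial_\nu\omega=-\frac12\kappa^2$ on the arc.

Move a contact rigidly. By (2.2), the signed sum of the adjacent polynomials $\omega$ vanishes there together with its gradient. Its Hessian also vanishes, so the sum is zero. These are the compatibility conditions for $\omega=[\pi]$. The vanishing of the value and of the $y$-derivative says that $\kappa_++\kappa_-$ and $\kappa_+^2+\kappa_-^2$ are continuous at the contact.

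(3) The arcs are analytic, so $[\pi]$ vanishes along the whole curve. At a contact, $\omega=\pi_L-\pi_R$ therefore has zero $2$-jet along both strands:
$$\omega=\partial_x\omega=0,\qquad\partial_x^2\omega+f_\pm''(0)\,\partial_y\omega=0.$$
Since $m>0$, we get $\omega=0$. The polynomial on either side of the curve thus never changes, and the two sides agree along a tail. Hence $\pi=0$. It follows that the $\Lambda_\pi$ form a $4n$-dimensional space of functionals. They vanish on $\ker d\mathcal K$, so $d\mathcal K$ is onto. ∎

### 2.2. The reduced energy

Let $Y_*$ be the marked curve of a sealed equilibrium, with polynomials $\pi^*$ and areas $A_*$. By Lemma 2.1, the level sets of $\mathcal K$ near $Y_*$ are manifolds. Since $dE=\Lambda_{\pi^*}$ at $Y_*$, the point $Y_*$ is critical on its level set. *Strict stability* means that the Hessian of $E$ on this level set is coercive.

In that case the implicit function theorem provides a smooth family of local minimizers $Y_{g,A}$ on $\mathcal K^{-1}(g,0,0,A)$. Write $W(g,A)=E(Y_{g,A})$. For $Y$ near $Y_*$ in this level set, uniform convexity in a chart gives
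$$c\|Y-Y_{g,A}\|^2\le E(Y)-W(g,A)\le C\big\|dE(Y)|_{\ker d\mathcal K(Y)}\big\|^2.\tag{2.4}$$
Lemma 2.1(1) gives $\partial_{g_j}W(0,A_*)=F_j>0$. Writing $\simeq$ for comparability up to constants, we obtain
$$W(g,A)-W(0,A)\simeq\sum_jg_j\qquad\text{for small }g_j\ge0.\tag{2.5}$$

By Lemma 2.1(2) and $m>0$, the curvature of $Y_{0,A}$ is continuous and vanishes at both ends. Its polynomials depend smoothly on $A$. With straight tails of nearly the original lengths, it is therefore again a sealed equilibrium. Let $s_k^A$ be its marks, normalized so that $s_1^A$ is the first mark of $X_*$. Let $\kappa_A$ be its curvature, extended by zero. Then $\kappa_A(s)$ is Lipschitz in $(A,s)$.

### 2.3. The stress function

**Lemma 2.2.** *For each $t>0$ there is a function $\chi$ on $\mathbb R^2\setminus\Gamma$ with*
$$\nabla^2\chi=R\Sigma R^T,\qquad[\chi]=\kappa.\tag{2.6}$$
*On every bounded Lipschitz domain $U\subset\mathbb R^2\setminus\Gamma$ there is $\omega\in\mathcal P$ such that*
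$$\|\chi-\omega\|_{H^2(U)}\le C_U\|\nabla_Su\|_{L^2(U)}.\tag{2.7}$$

*Proof.* By (1.1), $\Sigma+q\otimes\tau\,\delta_\Gamma$ is divergence-free. Hence $R\Sigma R^T+Rq\otimes\nu\,\delta_\Gamma=\nabla G$ for a locally integrable vector field $G$. The antisymmetric part gives $\operatorname{curl}G=-\partial_s\kappa\,\delta_\Gamma$. Since $\kappa(\pm1)=0$, the field $G+\kappa\nu\,\delta_\Gamma$ is curl-free. We take $\chi$ to be its potential.

In $U$ we have $\nabla p=2\operatorname{div}\nabla_Su$. The Nečas inequality $\|p-\bar p\|_{L^2}\le C_U\|\nabla p\|_{H^{-1}}$ and the Poincaré inequality give (2.7). ∎

The constant $C_U$ is uniform for finite unions of domains that are uniformly star-shaped with respect to balls and overlap uniformly [6, Section III.3].

## 3. Construction of a sealed equilibrium

The example is a nearly circular loop whose ends overlap over a length $\delta$. The inner end is folded into a drop of size $\delta^2$. The drop rests on the outer strand and holds open a thin wedge of fluid between the overlapping parts.

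### 3.1. Stable arcs and the optimal drop

An arc satisfying (2.3) is critical for $E+P\cdot\text{area}$ when its end frames are fixed and its length is free. The second variation is a quadratic form $Q(\phi)=\int(\phi'')^2+\cdots$ in the normal displacement. Call the arc *stable* if $Q$ is positive definite on $H_0^2$. The implicit function theorem then gives a smooth family of stable critical arcs for nearby end frames and nearby $P$.

For a network of stable arcs, inserting these families reduces the functional to a smooth function of the vertex frames. The full second variation is the direct sum of the Hessian of this function and the clamped forms of the arcs. A nondegenerate minimum of the reduced function is therefore a nondegenerate minimum of the full functional.

A straight segment with $P=0$ is stable. So is the full unit circle with $P=\frac12$, viewed as an arc clamped at one point. Indeed, its form has Fourier symbol $(k^2-1)(k^2-\frac32)\ge0$, and clamping removes the modes $k=\pm1$.

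A *drop* is a Jordan curve of finite bending energy whose tangent is continuous except at one cusp, where it reverses. We use the following result [3, Theorem 3.5 and its proof, arXiv numbering].

> The functional $E+P\cdot\text{area}$, $P>0$, has a minimizer among drops. It is symmetric about the tangent line at the cusp. Measured from the cusp, its curvature solves (2.3) with $\kappa(0)=0$ and $\partial_s\kappa(0)=-F<0$. On each half, the curvature decreases to its minimum and then increases to its maximum, which is attained on the axis.

We take the axis horizontal, with the cusp on the right.

**Lemma 3.1.** *On the optimal drop, $Q\ge0$ on $H_0^2$, and its kernel is spanned by the horizontal translation. The drop has a unique lowest point, where its curvature is nonzero, and the cusp is its unique rightmost point.*

*Proof.* Minimality and density give $Q\ge0$. Fix $P$ and vary $F$. Let $\Theta(F)$ be the turning angle from $s=0$ to the first maximum of $\kappa$, so that $\Theta=\pi/2$ for the drop. Equation (2.3) has the first integral $(\partial_s\kappa)^2+\kappa^4/4=F^2+2P\kappa$. Put $y=P\kappa/F^2$ and
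$$\sin\varphi=\frac{\kappa^2}{2\sqrt{F^2+2P\kappa}}=\frac{F^3}{2P^2}\,\frac{y^2}{\sqrt{1+2y}}.$$
For $0<\varphi\le\pi/2$ this equation has two roots $-\frac12<y_-<0<y_+$. Differentiation gives $|\kappa|\,ds=G(y)\,|d\varphi|$, where $G(y)=2(1+2y)/(2+3y)$. Thus
$$\Theta(F)=\int_0^{\pi/2}\big(G(y_+)-2G(y_-)\big)\,d\varphi.$$
Since $G'>0$ and $\partial_Fy_+<0<\partial_Fy_-$, we have $\Theta'<0$.

Place each of these symmetric solutions with its curvature maximum on the axis and the center of its polynomial $\omega$ at the origin. At its two ends $\kappa=0$, so $\partial_\nu\omega=0$ and the tangent is radial. The ends therefore lie at distance $F/P$ from the origin, at polar angles $\pm(\Theta-\pi/2)$. Differentiating in $F$ produces a Jacobi field that separates the two ends vertically.

This field and the three rigid motions span the solutions of the fourth-order Jacobi equation. Rigid motions do not separate the ends, so a clamped Jacobi field comes from a rigid motion. Since $\kappa=0$ at the cusp, it is a horizontal translation.

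Finally, $G<4/3$. The convex part of each half therefore turns by less than $2\pi/3$, and the concave part by less than $\pi/6$. The geometric assertions follow. ∎

### 3.2. The loaded drop

Choose $P$ so that the drop has half-width $\frac12$. Place its lowest point at $Z_2=0$ and its cusp at $Z_1=(x_0,\frac12)$, where $x_0>0$. Attach the horizontal segment from $Z_1$ to $Z_0=(x_0+1,\frac12)$. The point $Z_2$ divides the drop into a lower arc $\Gamma_1$ and a remaining arc $\Gamma_2$. Both are stable by Lemma 3.1.

Keep the frame at $Z_2$ fixed. Move $Z_1$ to $(x,y)$ with direction $\theta$, and move $Z_0$ to $(x_0+1,\eta)$ with direction $\beta$. Consider $E+PA_1+pA'$, where $A_1$ is the area of the drop, $A'$ is the area between the chord $Z_2Z_0$ and the path $Z_2Z_1Z_0$ through $\Gamma_1$, and $p$ is a small parameter. Let $V(x,y,\theta;\eta,\beta,p)$ be the reduced function. Let $k_1,k_2,k_3$ be the curvatures at $Z_1$ of $\Gamma_1$, $\Gamma_2$, and the deformed segment, each oriented from left to right.

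**Lemma 3.2.** *For $(\eta,\beta,p)$ near $(\frac12,0,0)$, the function $V$ has a smooth branch of critical points in $(x,y,\theta)$, on which $k_1=0$ and $k_2=k_3$. The critical point is a nondegenerate minimum whenever $k_3>0$. Its value is*
$$K=K_0+\mathsf k(\eta,\beta)\,(\eta-\eta_0(\beta))^2+p\,\widetilde K(\eta,\beta,p),\tag{3.1}$$
*where all functions are smooth, $\mathsf k>0$, and $\eta_0(0)=\frac12$.*

*Proof.* At the base point, the drop and the segment are separately critical. View the drop in the frame of its cusp. By Lemma 3.1, its Hessian is nonnegative and vanishes exactly when the height of $Z_2$ in that frame is stationary. Hence the Hessian of $V$ in $(x,y,\theta,\eta,\beta)$ is
$$c_0(\dot y-x_0\dot\theta)^2+\int_0^1(\phi'')^2,\qquad c_0>0.\tag{3.2}$$
Here $\phi$ is the cubic with $(\phi,\phi')=(\dot y,\dot\theta)$ at $0$ and $(\dot\eta,\dot\beta)$ at $1$. This form does not involve $\dot x$. For $\dot\beta=0$ it is positive definite in $(\dot y,\dot\theta,\dot\eta)$.

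We can therefore minimize in $(y,\theta)$; call the result $v(x)$. By (2.2),
$$V_\theta=k_1+k_2-k_3,\qquad V_x\cos\theta+V_y\sin\theta=\tfrac12(k_3^2-k_1^2-k_2^2).$$
Consequently $v'=k_1k_2/\cos\theta$.

At the base point, increasing $x$ prolongs $\Gamma_1$ along itself to first order, because $k_1=0$. Thus $dk_1/dx=F>0$, and the equation $k_1=0$ defines a smooth branch. On it $v'=0$ and $v''=k_3\,(dk_1/dx)/\cos\theta$. This proves the first two assertions.

Now let $p=0$. Rotate the unloaded drop by $\beta$, translate its lowest point to the origin, and continue its cusp by a straight segment. This gives a critical point on the branch, at some height $\eta=\eta_0(\beta)$, with $K=K_0$ and $\partial_\eta K=0$. By (3.2), $\partial_\eta^2K>0$. Taylor's formula gives (3.1). ∎

### 3.3. Gluing

*Proof of Theorem 1.3.* The filament traverses the following arcs in order.

| Arc | From | To | Description | Separates |
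|---|---|---|---|---|
| $\Gamma_1$ | $Z_1$ | $Z_2$ | lower side of the drop | drop $\Omega_1$, wedge $\Omega_2$ |
| $\Gamma_2$ | $Z_2$ | $Z_1$ | rest of the drop, clockwise | drop, main pocket $\Omega_3$ |
| $\Gamma_3$ | $Z_1$ | $Z_3$ | upper side of the wedge, through $Z_0$ | wedge, main pocket |
| $\Gamma_4$ | $Z_3$ | $Z_2$ | large loop, counterclockwise | main pocket, exterior |
| $\Gamma_5$ | $Z_2$ | $Z_3$ | lower side of the wedge | wedge, exterior |

We seek a nondegenerate local minimum, subject to $g=o=\beta=0$, of
$$\mathcal L=E+P\delta^{-6}A_1+4\delta^{-2}A_2+\tfrac12(A_1+A_2+A_3).$$

*Step 1. Rescaling.* Fix $Z_3=0$ with horizontal tangent, and put $\xi=-x/\delta$. Write $\Gamma_5$ as $y=\delta^2b(\xi)$ for $0\le\xi\le L$, and the part of $\Gamma_3$ between $Z_0$ and $Z_3$ as $y=\delta^2a(\xi)$. In the frame of $Z_2$, insert the loaded drop scaled by $\delta^2$, with
$$p=4\delta^4,\qquad\eta=\eta_0(\beta)+\delta^{3/2}\tilde\eta.$$
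The free variables are $L$, $b(L)$, the end slopes of $a$ and $b$, and $\tilde\eta$. On bounded sets of these variables $\beta=O(\delta)$. Hence $a$ is defined up to $\xi=L+O(\delta)$, where it equals $b(L)+\frac12+O(\delta)$.

There are three contributions to $\mathcal L$.

- By (3.1), the loaded drop contributes $\delta^{-2}K_0+\delta\,\mathsf k\tilde\eta^2+O(\delta^2)$.
- The two graphs and the wedge between them contribute $\delta\int_0^L\big(\frac12a''^2+\frac12b''^2+4(a-b)\big)+O(\delta^2)$.
- The loop is a perturbation of the clamped unit circle. Its end is displaced by $(-\delta L,O(\delta^2))$ and rotated by $-\delta b'(L)+O(\delta^3)$. By (2.2), its energy plus half the enclosed area is $\frac{3\pi}2+\delta\big(\frac L2-b'(L)\big)+O(\delta^2)$.

After subtracting the constants and dividing by $\delta$, all terms depend smoothly on $\sqrt\delta$ and the remaining variables, up to $\delta=0$. The clamped problems for $a$ and $b$ are coercive at $\delta=0$, so their solutions are smooth in these parameters too. With $h=a-b$, the limiting functional is
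$$\mathsf k\tilde\eta^2+\frac14\int_0^L(a''+b''-1)^2+\int_0^L\Big(\frac14(h''+1)^2+4h\Big),\tag{3.3}$$
where $a$ and $b$ are clamped at $0$ and $h(L)=\frac12$.

*Step 2. The limiting problem.* For fixed $L$, (3.3) is a coercive quadratic problem. Its minimizer satisfies $h''''=-8$ and $h''(L)=-1$, which gives
$$h''(0)=m(L):=\frac3{2L^2}+\frac12-L^2.$$
The derivative of the minimum value in $L$ is the conserved Hamiltonian. Evaluated at $\xi=0$, it is
$$\tfrac14(m+1)^2-\tfrac12m(m+1)=\tfrac14(1-m(L)^2).$$
This vanishes at $L=1$, where its derivative is $\frac52$. Thus (3.3) has a nondegenerate local minimum with $L=1$ and
$$h=\frac{\xi^2}2+\frac{\xi^3}3-\frac{\xi^4}3,\qquad a''=1+\xi-2\xi^2,\qquad b''=-\xi+2\xi^2.\tag{3.4}$$
By the implicit function theorem, this minimum persists for small $\delta>0$.

The resulting network is critical for $\mathcal L$. At the auxiliary point $Z_0$, criticality in $\beta$ and $\eta$ matches the curvature and the force, so $\Gamma_3$ is a single smooth arc.

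*Step 3. The contacts.* Apply Lemma 2.1(2). At $Z_2$, the upper curvature has order $\delta^{-2}$ on both sides, and the lower one tends to $1$. At $Z_3$, the upper curvature tends to $1$ on both sides, and the lower one tends to $0$. Both strands are therefore $C^2$ at these contacts, with $m>0$.

The contact force is minus the jump of $\partial_x\kappa_-$. From Lemma 3.2 and (3.4),
$$F_1=(F+o(1))\delta^{-4},\qquad F_2=(3+o(1))\delta^{-1},\qquad F_3=(1+o(1))\delta^{-1}.$$
In the frame of $Z_2$ we have $\pi_3-\pi_2=F_2x-2\delta^{-2}|Z|^2$. This polynomial gives the curvature of $\Gamma_3$. At $Z_1$ it equals $(3x_0+o(1))\delta>0$, so $k_3>0$.

It follows that $m>0$ at $Z_1$ as well. By Lemma 3.2, the eliminated variables of the drop are also at a nondegenerate minimum. Hence the network is a nondegenerate local minimum of $\mathcal L$.

*Step 4. Absence of other intersections.* Near the cusp, the gap between $\Gamma_2$ and $\Gamma_1$ has second derivative positive at $Z_1$ and increasing to the left. Away from the cusp, the rescaled drop and segment converge smoothly to disjoint arcs. By Lemma 3.1 they meet the outer strand only at $Z_2$. The sides of the wedge meet only at $Z_3$, since $h>0$ on $(0,1]$ and $h''(0)=1$ in (3.4). The loop is close to the unit circle, and its two ends are graphs extending away from the wedge.

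Attach sufficiently short straight tails at $Z_1$ and $Z_3$, and dilate to total length $2$. The result is a sealed equilibrium. Restricting $\mathcal L$ to fixed areas shows that it is strictly stable. ∎

## 4. Stress estimates in the gaps

This section controls the stress function uniformly as the gaps close, and bounds the excess energy by the dissipation.

### 4.1. Geometric setting

Fix a strictly stable sealed equilibrium $X_*$. Until Section 6.2 we assume that
$$\|\kappa(t)-\kappa_*\|_{L^2}\le\varepsilon\quad\text{on }[0,t_1],\qquad t_1<T_{\max}.\tag{4.1}$$
We first choose a small radius $r$ and then take $\varepsilon$ small. Constants $c,C$ may depend on $X_*$ and $r$, while $C_0$ depends only on $X_*$.

Choose smooth probability densities $\psi_1,\psi_2$ on $I$ for which the points $\int\psi_iX_*$ are distinct. We work in the moving frame in which $\int\psi_1X$ and the direction of $\int(\psi_2-\psi_1)X$ agree with those of $X_*$. Then $\|X-X_*\|_{H^2}\le C\varepsilon$. From now on $u$ is the velocity relative to this frame. It has the same symmetric gradient, and Korn's inequality with the normalization gives
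$$\|u\|_{H^1(\mathbb B)}\le CD^{1/2}\tag{4.2}$$
on a fixed large ball $\mathbb B$.

Near each contact, $\Gamma$ consists of two graphs $f_-<f_+$ over $|x|\le2r$. We call $[-r,r]$ the *window*. Primes denote $x$-derivatives, and
$$h=f_+-f_-,\qquad J_\pm=(1+f_\pm'^2)^{1/2},\qquad\kappa_\pm=J_\pm^{-3}f_\pm''.$$
We have $|f_\pm'|\le C_0r$ and $h'(-r)<0<h'(r)$. Also $h\ge c$ for $|x|\ge r/8$, and the critical points of $h$ lie in $|x|\le C\varepsilon$. Finally $|\kappa|_*\simeq\min h$, with the minimum taken over all windows.

In each window, mark a closest pair of points of the two graphs. This defines a marked curve $Y(t)$ within $C\varepsilon$ of $Y_*$, with $o=\beta=0$ and $g_j>0$. No continuity of the marks in time is needed. Define the *excess energy* and the *drift* by
$$e(t)=E(t)-W(0,A(t)),\qquad z(t)=s_1(t)-s_1^{A_*}.$$
The excess is the sum of the energy of the tails and the two differences in (2.4) and (2.5). Therefore
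$$\|\kappa-\kappa_A(\cdot-z)\|_{L^2}+\max_k|s_k-s_k^A-z|\le C\sqrt e,\qquad0<g_j\le Ce.\tag{4.3}$$
We also have $e+|A-A_*|+|z|\le C\|\kappa-\kappa_*\|_{L^2}$.

Let $\hat x$ be the abscissa of a lower mark. Then $h(\hat x)\le Ce$. Also $|h'(\hat x)|\le C\sqrt e$, because the marked tangents are parallel and $f_+'\in C^{0,1/2}$. By (4.3), $h''$ lies within $C\sqrt e$ in $L^2$ of a function with values in $[m/2,2m]$. Integrating twice and using $h>0$, we obtain
$$h(x)+e\simeq(x-\hat x)^2+e.\tag{4.4}$$

Fix a smooth cutoff $0\le\zeta_0\le1$, equal to $1$ on $[-\frac12,\frac12]$ and supported in $(-\frac34,\frac34)$. Let $s_-(x,t)$ be the material coordinate on the lower strand. For a *weight* $\zeta=\zeta_0((s_--\bar s)/w)$ with center $\bar s$ and width $w$, put
$$\Phi[\zeta]=\int\zeta\,\frac{J_+J_-}h\,dx.$$
Let $\Phi$ be the sum of these quantities over all windows, with $w=r$ and $\bar s$ the lower mark of $X_*$. Then
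$$\Phi\simeq\sum\int_{-r}^r\frac{dx}h,\qquad\Phi\ge ce^{-1/2}\ge1,\qquad\Phi\ge c(\min h)^{-1/3}.\tag{4.5}$$
The second bound follows from (4.4). The third follows from $h(x)\le h(\bar x)+C|x-\bar x|^{3/2}$ at a minimum point $\bar x$. For $t>0$ we also set
$$S=(D\Phi)^{1/2},\qquad N^2=1+\sum\int_{-r}^r(\kappa_+'^2+\kappa_-'^2)\,dx.$$

### 4.2. Polynomial approximation

Remove from $\mathbb B\setminus\Gamma$ the parts of the gaps with $|x|\le r/4$. What remains consists of *bulk regions* $U_0,\dots,U_n$, each a uniform finite union of Lipschitz domains. Lemma 2.2 gives $\pi_i\in\mathcal P$ with
$$\|\chi-\pi_i\|_{H^2(U_i)}\le CD^{1/2}.\tag{4.6}$$
Subtracting $\pi_0$ from $\chi$ changes the pressure only by a constant, so we assume $\pi_0=0$. Outside the windows, $[\pi]=\kappa+O(D^{1/2})$. Lemma 2.1(3) and finite dimensionality yield
$$|\pi-\pi^*|\le C(\varepsilon+D^{1/2}).\tag{4.7}$$

In a window, define $x_0=-r$ and $x_{k+1}=x_k+h_k$, where $h_k=h(x_k)$, and let $Z_k=(x_k,f_-(x_k))$. After scaling by $h_k^{-1}$, the *cells*
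$$G_k=\{x_k<x<x_{k+2},\ f_-<y<f_+\},\qquad x_k\le r,$$
are uniformly star-shaped and overlap uniformly. There are at most $C\Phi$ of them.

Put $d_k=\|\nabla_Su\|_{L^2(G_k)}$. The scaled form of (2.7) gives $\omega_k\in\mathcal P$ with
$$h_k^{-1}\|\chi-\omega_k\|_{L^\infty(G_k)}+h_k^{-1/2}\|\nabla(\chi-\omega_k)\|_{L^2(\partial G_k)}\le Cd_k.\tag{4.8}$$
On the first and last cells we instead take $\omega_k=\pi_L$ and $\omega_k=\pi_R$, with $d_k=D^{1/2}$. Then $\sum d_k^2\le CD$. Comparison on the overlaps gives
$$|\nabla^i(\omega_{k+1}-\omega_k)(Z_k)|\le Ch_k^{1-i}(d_k+d_{k+1}),\qquad i=0,1,2.\tag{4.9}$$
Write $\omega^x=\omega_k$ for $x_k\le x<x_{k+1}$.

**Lemma 4.1.** *There is $d_*>0$ such that the following hold.*

1. *For $-r\le x'\le x\le r$, on the vertical section of the gap at $x$,*
$$|\chi-\omega^{x'}|^2\le CD\Big(1+\int_{x'}^x\frac{(x-\xi)^4}{h(\xi)^3}\,d\xi\Big).\tag{4.10}$$
2. *Let $\bar x$ be a critical point of $h$, and put $\ell^2=h(\bar x)$. Suppose that $h\ge c(\ell^2+(x-\bar x)^2)$ on $[-r,x']$. At points $Z$ of the closed gap with abscissa $\bar x+O(\ell)$,*
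$$|\nabla^i(\omega^{x'}-\pi_L)(Z)|\le CD^{1/2}\ell^{-1/2-i},\qquad i=0,1,2.\tag{4.11}$$
3. *If the hypothesis of (2) holds with $x'=r$, and $D\le d_*$, then $\ell^3\le CD$.*

*Proof.* Let $Z$ be a point of the gap with abscissa $x$. By (4.9) and Taylor's formula,
$$|\nabla^i(\omega_{k+1}-\omega_k)(Z)|\le C(d_k+d_{k+1})\,h_k^{-1}\big(h_k+|x-x_k|\big)^{2-i}.$$
Sum in $k$, apply the Cauchy–Schwarz inequality, and compare the sums with integrals against $d\xi/h$. With (4.8), this gives (4.10). It also gives (4.11), since $\int(\ell^2+\xi^2)^{-1-i}d\xi\le C\ell^{-1-2i}$.

For (3), the positivity of the contact force and (4.7) give $|\nabla(\pi_L-\pi_R)(Z)|\ge F/2$. Compare this with (4.11) for $i=1$. ∎

### 4.3. Excess energy and dissipation

Interpolation shows that $\kappa_\pm$ is uniformly within $C(\varepsilon N)^{1/2}$ of its value for $X_*$. Call a time *regular* if $\varepsilon N\le c_1$. The constant $c_1$ is chosen so that at regular times $|f_\pm''|\le C$ and $m/2\le h''\le2m$ in every window. In particular, $\Phi\simeq(\min h)^{-1/2}$ at such times.

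**Proposition 4.2.** *At regular times, $e\le CD\Phi$.*

*Proof.* We may assume $S\le1$, so that $D\le d_*$ by (4.5). In each window, $h\simeq\ell^2+(x-\bar x)^2$ with $\ell^{-1}\le C\Phi$, and the marks have abscissae $\bar x+O(\ell)$. Lemma 4.1(3) gives
$$g_j\le\ell^2\le CD/\ell\le CS^2.$$

Apply (4.10) from each end of the window up to the marks. Together with (4.6), it shows that $|\kappa-[\pi]|\le CS$ along the whole filament. In particular, the energy of the tails is at most $CS^2$.

Consider $H=\frac12[\pi]^2+\partial_\nu[\pi]$. It vanishes on the tails, and on each arc
$$\partial_sH=([\pi]-\kappa)\,\partial_s[\pi]=O(S).$$
Its jump at a mark $Z$ is bounded by $C|\pi_L-\pi_R|(Z)+|\partial_\nu(\pi_L-\pi_R)(Z)|$. The first term is $O(S)$ by (4.11).

For the second term, the bound on $f_\pm''$ gives
$$|(Z_k-Z)\cdot\nu(Z)|\le C\big(h_k+(x_k-\bar x)^2+\ell^2\big)\le Ch_k.$$
The Hessians in $\mathcal P$ are multiples of the identity. Hence (4.9) bounds the second term by $C\sum d_k\le CS$.

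Thus $|H|\le CS$, and also $|\frac12\kappa^2+\partial_\nu[\pi]|\le CS$. By (2.1), $\|dE-\Lambda_\pi\|\le CS$. Lemma 2.1(1), (2.4), and (2.5) complete the proof. ∎

## 5. Leakage of the pockets

This section shows that the pocket areas change much less than the energy. The argument must also cover times that are not regular, when a gap may have several necks.

### 5.1. Location of a narrow neck

Call $\xi\in[-r/4,r/4]$ a *left $\mu$-cut* if
$$C_1^{-1}\le\frac{h(x)+\mu^2}{(\xi-x)^2+\mu^2}\le C_1\qquad\text{for }-r\le x\le\xi.$$
Right cuts are defined symmetrically. A $\mu$-cut is also a $\mu'$-cut for every $\mu'\ge\mu$. We fix $C_1$ large enough that $\hat x$ is a left and right $\sqrt e$-cut by (4.4), and that the next lemma holds.

**Lemma 5.1.** *After decreasing $d_*$, every window has a left and a right $D^{1/3}$-cut whenever $D\le d_*$.*

*Proof.* We treat the left cut. Superscripts $\pm$ denote traces on $f_\pm$ from within the gap. By (2.6), (4.6), and (4.7), for small $r$, $\varepsilon$, and $d_*$,
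$$\Big|h''-m+\sum_\pm J_\pm^3(\chi-\pi_L)^\pm\Big|\le\frac m{50}.\tag{5.1}$$

*Step 1. The first neck.* Let $[-r,y_1]$ be the maximal interval in the window on which $|h''-m|\le m/20$. It is nontrivial by (4.10) and (5.1). Let $\xi>-r$ minimize $h$ on this interval, and put $\ell^2=h(\xi)$ and $\alpha=|h'(\xi)|$. For $x\le\xi$,
$$h(x)\simeq\ell^2+\alpha(\xi-x)+(\xi-x)^2.$$

Suppose $\xi=y_1$. Then $y_1<r$, since $h'(r)>0$, and so $|h''(y_1)-m|=m/20$. By (5.1) and (4.10), $c\le CD/(\ell+\alpha)$. Hence $\ell+\alpha\le CD$, and $\xi$ is a $D$-cut.

Otherwise $\alpha=0$ and $\xi$ is an $\ell$-cut. It remains to exclude $D\le\ell^3/M$ for a large constant $M$. Assume this inequality, and translate $x$ so that $\xi=0$.

*Step 2. Crossing the neck.* For $x\le\min(y_1,\ell^{1/2})$, the right side of (4.10), started at the left end, is at most $CD\ell^{-3}\le C/M$. Hence $y_1>\ell^{1/2}$.

Let $\omega$ be the cell polynomial at $x=\ell^{1/2}$, and put $Z=(0,f_-(0))$. By (4.11), on the window,
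$$\omega-\pi_L=\tfrac P2|\cdot-Z|^2+O(M^{-1/2}),\qquad|P|\le CM^{-1/2}\ell^{-1}.$$
Substitution in (5.1) gives
$$|h''-m+Px^2|\le\frac m{50}+CM^{-1/2}+C_0r^2|P|x^2+C\max_\pm|(\chi-\omega)^\pm|.\tag{5.2}$$

*Step 3. Excluding a second neck.* Let $[0,y_2]$ be the maximal interval in the window on which
$$|h''-m+Px^2|\le\tfrac1{10}(m+|P|x^2).\tag{5.3}$$
Then $y_2\ge\ell^{1/2}$. On $[0,y_2]$, integration gives
$$h\ge\ell^2+\frac m{12}x^2\ \text{ where }Px^2\le4m,\qquad h'\le-\frac m{10}x\ \text{ where }Px^2\ge4m.$$
In the second range, the positivity of $h(y_2)$ implies $h(x)\ge\frac m{20}y_2(y_2-x)$. Therefore
$$\int_{\ell^{1/2}}^{y_2}\frac{(y_2-x)^4}{h^3}\,dx\le C\ell^{-5/2}+Cy_2^{-1}\le C\ell^{-3}.$$
By (4.10), $|\chi-\omega|\le CM^{-1/2}$ on the section at $y_2$. For large $M$, (5.2) makes (5.3) strict there. So $y_2$ is the right end of the window.

Since $h'>0$ at that end, the second range is empty. Thus $h\ge\ell^2+mx^2/12$ on the whole window. Lemma 4.1(3) gives $\ell^3\le CD\le C\ell^3/M$, which is impossible for large $M$. ∎

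### 5.2. Change of area

Each cusp of a pocket is the left or the right half of a gap. Choosing a cut of the corresponding type at each cusp, and closing the gap there by a vertical segment, defines a *cut area* of the pocket.

**Lemma 5.2.** *Suppose that $t\le t'$, $\mu\le r/4$, and $\int_t^{t'}D^{1/2}\le\mu^{5/4}$. Then cut areas defined by $\mu$-cuts at times $t$ and $t'$ differ by at most $C\mu^3$.*

*Proof.* Consider a cusp with left cuts $\xi,\xi'$ at the two times, and put $\bar\xi=\min(\xi,\xi')$. Set
$$\psi(x)=\big(1-|x-\bar\xi+\mu|/\mu\big)_+,\qquad\mathcal M=\int h\,\psi^{12}\,dx.$$
At one of the two times, $\mathcal M\le C\mu^3$. Incompressibility, Hölder's inequality, and (4.2) give
$$|\dot{\mathcal M}|=\Big|\int_{\rm gap}u_1\,(\psi^{12})'\Big|\le\frac C\mu\|u\|_{L^{12}(\mathbb B)}\mathcal M^{11/12}\le\frac C\mu D^{1/2}\mathcal M^{11/12}.$$
Hence $\mathcal M\le C\mu^3$ throughout $[t,t']$. The lower bound on $h$ from the other cut now gives $|\xi-\xi'|\le C\mu$.

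Replace each vertical cut by the smooth step whose derivative is $\mp\psi^{12}/\int\psi^{12}$. At both times this changes the area by $O(\mu^3)$. The time derivative of the smoothed area is a sum of terms bounded by
$$C\mu^{-1}D^{1/2}\mathcal M^{11/12}\le C\mu^{7/4}D^{1/2}.$$
Their time integrals are $O(\mu^3)$. ∎

**Proposition 5.3 (Leakage estimate).** *Let $\theta>0$. If $\varepsilon$ is sufficiently small, then for $0\le t\le t'\le t_1$,*
$$|A(t')-A(t)|\le\theta\,\big(E(t)-E(t')+e(t)+e(t')\big).$$

*Proof.* Put $\Delta=E(t)-E(t')\le C\varepsilon$ and fix a large $T$. The area $A_i$ differs by $O(e^2)$ from the cut area defined by the points $\hat x$. If $t'-t\le T$, apply Lemma 5.2 with $\mu=(e(t)+e(t'))^{1/2}+(T\Delta)^{2/5}$.

Otherwise, divide $[t,t']$ into intervals $I_k$ with lengths in $[T/2,T]$. Put $\Delta_k=\int_{I_k}D$, and choose a time in each $I_k$ at which $D\le2\Delta_k/T$. For two consecutive chosen times, set $\mu^3=2(\Delta_k+\Delta_{k+1})/T$. Lemma 5.1 supplies $\mu$-cuts at both. Between them,
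$$\int D^{1/2}\le T\mu^{3/2}\le\mu^{5/4}$$
if $\varepsilon$ is small in terms of $T$. By Lemma 5.2, these steps change the cut area by at most $C\Delta/T$ in total.

For the step from $t$ to the first chosen time, use $\mu=e(t)^{1/2}+(T\Delta)^{2/5}+(2\Delta/T)^{1/3}$. Treat the last step in the same way. In all cases,
$$|A(t')-A(t)|\le C\big(\Delta/T+(T\Delta)^{6/5}+e(t)^{3/2}+e(t')^{3/2}\big).$$
Choose $T$ large and then $\varepsilon$ small. ∎

## 6. Global solutions and long-time behavior

This section combines the preceding estimates with an entropy inequality to prove Theorems 1.4 and 1.1.

### 6.1. Entropy estimates

**Proposition 6.1.** *Under (4.1), for $t>0$,*
$$\dot\Phi+cN^2\le C(1+D\Phi).\tag{6.1}$$
*Let $\zeta$ be a weight of width $w\le r$ supported in a window. If $h$ has a critical point within distance $Cw$ of its support, then*
$$\Big|\frac d{dt}\Phi[\zeta]\Big|\le C\big(w^{-1/2}N^2+w^{-3/2}D\Phi\big).\tag{6.2}$$

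The proof is given in Appendix A.

### 6.2. Nonlinear stability

*Proof of Theorem 1.4.* Fix $\varepsilon$ small, and then take $\rho_0$ small in terms of $\varepsilon$. Let $t_1$ be any time for which (4.1) holds. By (1.5), $e(0)\le C\rho$ and $\Phi(0)\le C\rho^{-2}$.

*Step 1. Growth of the entropy.* Since $\int_0^{t_1}D\le C$, inequality (6.1) and Gronwall's lemma give
$$\Phi(t)+\int_0^tN^2\,dt'\le C(\Phi(0)+t).\tag{6.3}$$
Introduce the slow time $\varsigma(t)=\int_0^t\Phi^{-1}dt'$. Dividing (6.1) by $\Phi$ and using $\Phi\ge1$, we find
$$\int_0^\varsigma N^2\,d\varsigma'\le C(\varsigma+|\log\rho|).\tag{6.4}$$
The times that are not regular therefore occupy at most $C\varepsilon^2(\varsigma+|\log\rho|)$ of the slow time interval $[0,\varsigma]$.

*Step 2. Decay of the excess.* Set $\tilde e(t)=E(t)-W(0,A(t_1))$. Then $\dot{\tilde e}=-D$ and $\tilde e(t)=E(t)-E(t_1)+e(t_1)>0$. Proposition 5.3 gives
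$$|A(t)-A(t_1)|\le\theta\,(\tilde e(t)+e(t)).$$
Since $W$ is Lipschitz, a small fixed $\theta$ yields $|\tilde e-e|\le\frac14(\tilde e+e)$. Thus $\tilde e\simeq e$.

By Proposition 4.2, $d\tilde e/d\varsigma=-D\Phi\le-c\tilde e$ at regular times. At all other times $\tilde e$ is nonincreasing. Step 1 gives
$$\log\tilde e\le\log(C\rho)-c\varsigma+C\varepsilon^2(\varsigma+|\log\rho|).$$
For small $\varepsilon$ and $\rho_0$, there is consequently $c_2>0$ such that, whenever $\varsigma(t)\ge k$,
$$e(t)+\int_t^{t_1}D+|A(t)-A(t_1)|\le\epsilon_k:=\rho^{1/2}\exp(-c_2k).\tag{6.5}$$

*Step 3. Control of the drift.* Consider the times with $k\le\varsigma\le k+1$, and put $w=\epsilon_k^{1/3}$. At one such time $t'$, place a weight $\zeta_j$ of width $w$ at each lower mark. Define
$$\mathcal R(t)=\Phi(t)^{-1}\sum_j\Phi[\zeta_j](t).$$

By (4.4), the points at arclength distance more than $w/4$ from the current lower marks contribute at most $C/w$ to $\Phi$. By (4.5), this is at most $C\epsilon_k^{1/6}\Phi\le\Phi/4$. Hence $\mathcal R(t')\ge\frac34$.

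For the same reason, as long as $\mathcal R\ge\frac12$, at least one lower mark is within $w$ of its material position at $t'$. By (4.3) and (6.5), differences of marks change by $O(\epsilon_k^{1/2})$. So all marks are within $2w$ of their positions at $t'$. By (4.4), $h$ attains its minimum within $C\sqrt e$ of $\hat x$. Thus (6.2) applies to each $\zeta_j$, and also to $\Phi$, giving
$$|\dot{\mathcal R}|\le C\big(w^{-1/2}N^2\Phi^{-1}+w^{-3/2}D\big).$$

Recenter the weights whenever $\mathcal R$ reaches $\frac12$. By (6.4) and (6.5), the number of recenterings is at most
$$C\big(w^{-1/2}(k+|\log\rho|)+w^{-3/2}\epsilon_k\big).$$
Between recenterings, $z$ moves by at most $2w$. Therefore
$$\operatorname*{osc}_{k\le\varsigma\le k+1}z\le C\epsilon_k^{1/6}(k+|\log\rho|).\tag{6.6}$$

*Step 4. Global existence.* Sum (6.6) over $k$, and use (4.3) and (6.5). For small $\rho_0$,
$$\|\kappa(t)-\kappa_*\|_{L^2}\le C\rho^{1/12}|\log\rho|\le\rho^{1/13}\le\varepsilon/2\quad\text{on }[0,t_1].$$
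By continuity, (4.1) holds for every $t_1<T_{\max}$. Estimates (4.5) and (6.3) give
$$|\kappa(t)|_*\ge c(\Phi(0)+t)^{-3}.$$
Hence $T_{\max}=\infty$ by (Z3).

*Step 5. Convergence.* Constants other than $\gamma$ may now depend on the datum. By (6.3), $\varsigma(t)\ge c_3\log(1+t/\Phi(0))$, with $c_3$ independent of the datum. By (6.5) and (6.6),
$$e\to0,\qquad A\to A_\infty,\qquad z\to z_\infty$$
exponentially in $\varsigma$, and hence algebraically in $t$. Now (4.3) proves (1.2), with $\kappa_\infty=\kappa_{A_\infty}(\cdot-z_\infty)$. By Section 2.2, this is the curvature of a sealed equilibrium.

Finally, $c(1+t)^{-3}\le e\le C\exp(-c_2\varsigma)$, so $\varsigma(t)\le C\log t$ for large $t$. There are thus arbitrarily large dyadic $T$ with $\int_T^{2T}\Phi^{-1}dt\le C$. By (6.3) and the smallness of $\varepsilon$, regular times fill at least half of $[T,2T]$ for large $T$. At one of them $\Phi\ge cT$, while $\Phi\le CT$ by (6.3). Since $|\kappa|_*\simeq\Phi^{-2}$ at regular times, (1.3) follows. ∎

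*Proof of Theorem 1.1.* Take $X_*$ from Theorem 1.3, and let $\mathcal O$ be the set (1.5) for a small $\rho$. It is open, because the arc-chord constant is continuous on $L^2(I)$.

To see that it is nonempty, add a smooth nonnegative bump of height $c\rho$ to the upper graph at each contact, and adjust a tail to restore the length. Since $\kappa_*$ is Lipschitz, the curvature changes by less than $\rho$ in $L^2$ when $c$ is small. The new arc-chord constant is at least $c'\rho>\rho^2$. Theorem 1.4 gives the conclusions, and $\kappa_\infty\not\equiv0$ because the limit encloses three pockets. ∎

## Appendix A. Proof of the entropy estimates

We prove Proposition 6.1 in one window, using a variant of the test function of [7].

Interpolation gives $\|f_\pm''\|_\infty\le CN^{1/2}$. Since $h>0$ and $h'(-r)<0<h'(r)$, we also have $h'^2\le2\|h''\|_\infty h\le CNh$. Put
$$\mathsf d(x)=\Big(\int_{f_-}^{f_+}|\nabla u|^2\,dy\Big)^{1/2}.$$
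The oscillation of $u$ on a vertical section is at most $h^{1/2}\mathsf d$. Call a term *negligible* if it is bounded by $Cw^{-1}N\int\mathsf d\,h^{-1/2}dx$. Every such term is at most $Cw^{-1}NS$.

*Step 1. Transport.* Let $U_\pm=u_1(x,f_\pm)$, and let $\bar U$ be the mean of $u_1$ on the section. Put $G_+=J_+$ and $G_-=\zeta J_-$. Incompressibility and inextensibility give
$$\partial_th+(h\bar U)'=0,\qquad\partial_tG_\pm+(G_\pm U_\pm)'=0.$$
Integration by parts, justified by (Z1) and mollification in time, yields
$$\frac d{dt}\Phi[\zeta]=\int\frac{G_+G_-h'}{h^2}(2\bar U-U_+-U_-)+\int\frac{(U_+-\bar U)G_+G_-'+(U_--\bar U)G_-G_+'}h.\tag{A.1}$$
The second integral is negligible.

*Step 2. The test function.* In the gap, set
$$\eta=\frac{y-f_-}h,\qquad\phi(\eta)=3\eta^2-2\eta^3,\qquad a=\zeta J_+J_-^{-3}h',\qquad v=R\nabla\big(a\,\phi(\eta)\big).$$
The field $v$ is divergence-free, vanishes on $f_-$, and equals $(0,a')$ on $f_+$. By (2.6), $\Sigma\nu=R\,\partial_s\nabla\chi$ along a graph. Writing $\chi_x^\pm$ for the traces of $\partial_x\chi$ from the gap, we obtain
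$$\int_{\rm gap}2\nabla_Su:\nabla v=-\int a''\chi_x^+\,dx.\tag{A.2}$$

Put $k=f_-'$ and $\mathbf t=(1,k)$. Using $h'^2\le CNh$, direct differentiation gives
$$\nabla v=-\frac{a\,\phi''(\eta)}{h^2}\,\mathbf t\otimes R\mathbf t+O\Big(\frac N{wh}+|a''|\Big).$$
The remainder contributes a negligible term and a term $O(S\|a''\|_{L^2})$. Since $\operatorname{div}u=0$,
$$2\,\mathbf t\cdot(\nabla_Su)R\mathbf t=J_-^4\,\partial_yu_1+\mathbf c\cdot(\mathbf t\cdot\nabla)u,\qquad\mathbf c=(-3k-k^3,\ 1-k^2).$$

The term containing $\mathbf c$ is negligible. Indeed, $\mathbf t\cdot\nabla$ differs from the $x$-derivative at fixed $\eta$ by $\eta h'\partial_y$, whose contribution is negligible. After this replacement, integration by parts in $x$ leaves
$$\int\Big(\frac{a\mathbf c}h\Big)'\cdot\int_0^1\phi''u\,d\eta\,dx.$$
The first factor is $O(N/(wh))$. The second is $O(h^{1/2}\mathsf d)$, because $\int_0^1\phi''=0$.

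For the remaining term, $\int\phi''\,\partial_yu_1\,dy=6(2\bar U-U_+-U_-)$ and $aJ_-^4=G_+G_-h'$. Comparing (A.1) with (A.2), we conclude that
$$\Big|6\frac d{dt}\Phi[\zeta]-\int a''\chi_x^+\,dx\Big|\le Cw^{-1}NS+CS\|a''\|_{L^2}.\tag{A.3}$$

*Step 3. Boundary values.* Orient both graphs from left to right. By (2.6), (4.6), and (4.7),
$$\|\partial_s\chi^\pm\pm\partial_s\kappa_\pm\|_{L^2}\le C(1+D^{1/2}).$$
By (4.8), the trace $\nabla\chi^\pm$ differs from the piecewise defined field $\nabla\omega^x$ by at most $CD^{1/2}$ in $L^2$.

Within a cell, $\partial_s(\partial_\nu\omega_k)=-\kappa_\pm\,\partial_s\omega_k$. By (4.9), the jumps of $\partial_\nu\omega^x$ between cells sum to at most $C\sum d_k\le CS$. Integrating from the left end, and using $\|\kappa_\pm\|_{L^2}\le C_0$, gives
$$\|\partial_\nu\chi^\pm\|_{L^2}\le C_0N+C(1+S).$$
Since the slopes are at most $C_0r$, it follows that
$$\|\chi_x^\pm\pm\kappa_\pm'\|_{L^2}\le C_0rN+C(1+S).\tag{A.4}$$
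Also $\partial_x\partial_y\chi=-2(\nabla_Su)_{12}$, so
$$\|\chi_x^+-\chi_x^-\|_{L^2}\le CD^{1/2}.\tag{A.5}$$

*Step 4. Conclusion.* Under the hypothesis of (6.2), $|h'|\le CN^{1/2}w$ on the support of $\zeta$. The product rule gives $\|a''\|_{L^2}\le Cw^{-1/2}N$. By (A.3) and (A.4),
$$\Big|\frac d{dt}\Phi[\zeta]\Big|\le Cw^{-1/2}N(N+S)+Cw^{-1}NS.$$
Young's inequality gives (6.2).

Now take the weights that define $\Phi$. Wherever $\zeta\ne1$, both sides of each strand lie in the bulk, so the $L^2$ norm of $\kappa_\pm'$ on that set is at most $C(1+D^{1/2})$. The terms in $a''$ that are quadratic in $f_\pm''$ have $L^2$ norm at most $CN^{1/2}$. Hence $a''=\kappa_+'-\kappa_-'$ up to an $L^2$ error
$$\mathcal E=C_0rN+C(N^{1/2}+S).$$
By (A.4) and (A.5), up to errors of the same form,
$$\kappa_+'=-\chi_x^+,\qquad\kappa_-'=\chi_x^+,\qquad a''=-2\chi_x^+.$$
Summing over the windows, we get
$$\sum\int a''\chi_x^+\,dx\le-\tfrac14N^2+C_0(1+\mathcal E^2).$$
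Insert this in (A.3). For small $r$, Young's inequality gives (6.1). ∎
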